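# Constant-Factor Maximin Share Allocations Exist on Every Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indivisible goods form the vertices of a connected graph, and each of $n$ agents with additive valuations must receive a connected bundle. We prove that every agent can always be given at least one third of her connected maximin share, by a strongly polynomial algorithm. It was open whether any positive constant is achievable on all graphs.

The same algorithm controls the price of connectivity. Let $s$ be the largest number of components that can remain after deleting $n-1$ vertices. If $s\ge3$, the best fraction of the *unconstrained* maximin share that connected allocations can guarantee is exactly $1/s$. For every graph, the egalitarian price of connectivity lies between $s$ and $s+3(n-1)$, and it equals $s$ for trees.

## 1. Introduction

Let $G=(V,E)$ be a graph whose $m$ vertices are goods. Each agent $i\in\{1,\dots,n\}$ has a valuation $u_i:2^V\to\mathbb R_{\ge0}$. A vertex set is *connected* if it is empty or induces a connected subgraph.

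A *packing* is a list $(A_1,\dots,A_n)$ of disjoint connected sets. A *connected allocation* is a packing that covers $V$. If $G$ is connected, every packing extends to a connected allocation: repeatedly add an uncovered vertex to an adjacent bundle, or give $V$ to one agent if all bundles are empty.

The *connected maximin share* of a valuation $u$, introduced by Bouveret, Cechlárová, Elkind, Igarashi and Peters [5], is
$$
\operatorname{mms}_G(u)=\max_{\text{packings }(P_1,\dots,P_n)}\ \min_\ell u(P_\ell).
$$
Dropping the connectivity requirement gives Budish's maximin share [6], written $\operatorname{mms}(u)$.

### 1.1 Previous results

**Maximin guarantees.** Full connected maximin shares cannot always be provided, even on a cycle [5]. The basic question is therefore the following.

> Is there a constant $\alpha>0$ such that, for every connected graph and all additive valuations, some connected allocation gives every agent $i$ at least $\alpha\cdot\operatorname{mms}_G(u_i)$?

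This is Question 1 of Blažej, Dębski, Lonc, Piecyk and Rzążewski [4], who describe it as wide open. The known guarantees for an arbitrary number of agents are as follows.

| Graphs | Guarantee | Source |
|---|---|---|
| trees | $1$ | [5] |
| complete graphs | $7/9$ | [10] |
| cycles | $(\sqrt5-1)/2$ | [12] |
| block-cactus graphs | $1/2$ | [4] |
| complete multipartite graphs | $1/4$ | [4] |
| no induced $K_{1,d+1}$, where $d\ge2$ | $1/d$ | [11] |
| split graphs, at most $2^k$ distinct valuations | $3/(7\cdot2^k-3)$ | [4] |
| all connected graphs | $1/(m-n+1)$ | [2] |

Lonc and Truszczynski [12] showed that $\alpha$ cannot exceed $3/4$, even for cycles. For identical valuations existence is trivial, and the computational problem is Max-Min Balanced Connected Partition. Its best known approximation ratio for general $n$ is $3$, due to Casel, Friedrich, Issac, Niklanovits and Zeif [7].

**Prices of connectivity.** Bei, Igarashi, Lu and Suksompong [2] defined
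$$
\operatorname{PoC}(G,n)=\sup_{u\text{ additive}}\frac{\operatorname{mms}(u)}{\operatorname{mms}_G(u)}.
$$
Bei, Lam, Lu and Suksompong [3] defined the egalitarian price $\operatorname{EgalPoC}(G,n)$. It is the supremum, over additive profiles with $u_i(V)=1$, of the ratio between the optimum of $\min_i u_i(A_i)$ over all allocations and its optimum over connected allocations. In both definitions $0/0=1$.

Both papers treat several graph classes for two agents. For general $n$, the first price was determined for paths and stars [2], and the second for paths, stars and cycles [3]. The second was also determined for trees when $n\le3$. For arbitrary graphs and $n$, both papers give the upper bound $m-n+1$.

### 1.2 New results

In Theorems 1–3, $G$ is connected, $n\ge2$, and valuations are additive. The first theorem answers the question above.

**Theorem 1.** *There is a connected allocation with*
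$$
u_i(A_i)\ \ge\ \frac{n}{3(n-1)}\operatorname{mms}_G(u_i)\ \ge\ \frac13\operatorname{mms}_G(u_i)\qquad\text{for every }i.
$$
*It can be computed with $O(n^3m(m+|E|))$ arithmetic operations.*

Thus arbitrary additive valuations admit the same polynomial-time ratio as is known for identical ones.

For $m\ge n$, let $c(\cdot)$ denote the number of components and put
$$
s=s(G,n)=\max\{c(G-Y):Y\subseteq V,\ |Y|=n-1\}.
$$

**Theorem 2.** *Let $m\ge n$. The allocation of Theorem 1 also satisfies*
$$
u_i(A_i)\ge\frac{\operatorname{mms}(u_i)}{\max\{s,3\}}\qquad\text{for every }i.
$$
*No fraction of $\operatorname{mms}$ larger than $1/s$ can be guaranteed on $G$, even for identical valuations. Moreover, $s\le\operatorname{PoC}(G,n)\le\max\{s,3\}$. In particular, $\operatorname{PoC}(G,n)=s$ whenever $s\ge3$.*

**Theorem 3.** *Let $m\ge n$. Then*
$$
s\le\operatorname{EgalPoC}(G,n)\le s+3(n-1).
$$
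*If $G$ is a tree, then $\operatorname{EgalPoC}(G,n)=s$.*

## 2. Barriers

The guarantees for general graphs all follow from one statement, which needs neither additivity nor connectedness of $G$.

**Definition.** An *$n$-barrier* of a graph $G$ is a partition of $V$ into a possibly empty set $X$ and nonempty connected sets $B_1,\dots,B_b,C_1,\dots,C_q$, with $b,q\ge0$, such that

1. $|X|+b\le n-1$, and
2. each $C_\ell$ is the vertex set of a component of $G-X$.

Its *height* for a valuation $u$ is the least $\theta\ge0$ such that every $B_\ell$ has value at most $3\theta$ and every $C_\ell$ has value at most $\theta$.

Let $\beta(u)$ be the minimum height of an $n$-barrier. This is well defined, since the components of $G$ form a barrier with $X=\varnothing$ and $b=0$.

**Theorem 4.** *Let $G$ be any graph, let $n\ge1$, and let $u_1,\dots,u_n$ be nonnegative, monotone and subadditive. There is a packing with $u_i(A_i)\ge\beta(u_i)$ for every $i$. It can be found in $O(n^3m)$ steps, each using $O(m)$ value queries and $O(m+|E|)$ further operations.*

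The proof runs an auction. An agent without a bundle may evict the holder of a bundle and reorganize it around one vertex, its *anchor*. The rest of the bundle is divided into pieces, and the new holder can spare any one of them. Anchors carry integer levels, and pieces move toward lower levels. The condition imposed on levels does not mention valuations, so it survives every change of holder. Since there are fewer anchors than levels, some level is unoccupied, and the anchors above it yield a barrier.

The shape of a barrier is modelled on the balanced crown decomposition of [7], which concerns a single weight function. The levels and the gap argument adapt the push–relabel method of Goldberg and Tarjan [9]. Eviction is in the spirit of ascending auctions [8].

## 3. Proof of Theorem 4

Write $\beta_i=\beta(u_i)$. The algorithm never uses these numbers; they appear only in the analysis.

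If $m<n$, then $X=V$ gives a barrier of height $0$, and the empty packing suffices. So assume $m\ge n$. A *neighbor* of a set $Q$ is a vertex outside $Q$ that is adjacent to a vertex of $Q$.

### 3.1 States

A *state* is a partition of $V$ into nonempty connected sets, with the following additional data.

* Each set is either an *unclaimed* component of $G$ or a *bundle*.
* Each bundle has a *holder*, and distinct bundles have distinct holders. An agent who holds no bundle is *free*.
* Each bundle is either *plain* or *anchored*. An anchored bundle $P$ has a distinguished vertex $x$, its *anchor*, and a partition of $P\setminus\{x\}$ into nonempty connected *pieces*, each having $x$ as a neighbor. If $P=\{x\}$, it has no pieces.
* Each anchor $x$ has a *level* $d(x)\in\{1,\dots,n\}$. Every other vertex $v$ has level $d(v)=0$.

An anchored bundle stays connected when any of its pieces are deleted.

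We maintain two invariants.

**(I1)** If agent $i$ holds $P$, then $u_i(P)\ge\beta_i$. If $P$ is anchored, then also $u_i(P\setminus Q)\ge\beta_i$ for every piece $Q$ of $P$.

**(I2)** If $Q$ is a piece with anchor $x$, then every neighbor $v$ of $Q$ satisfies $d(v)\ge d(x)-1$.

Condition (I2) is automatic for a piece whose anchor has level $1$.

Initially all components are unclaimed and all agents are free, so both invariants hold. The algorithm stops when no agent is free. By (I1), the bundles then form the required packing.

### 3.2 Offers

At each step, choose any free agent $j$. She receives the following *offers*.

| Type | Offer | Score |
|---|---|---|
| (a) | any piece or unclaimed component $S$ | $u_j(S)$ |
| (b) | any plain bundle $P$ | $u_j(P)/2$ |
| (c) | any anchored bundle $P$ whose anchor has level less than $n$ | $u_j(P)/3$ |

Since $j$ is free, there are at most $n-1$ bundles, and hence at most $n-1$ anchors. As $m\ge n$, some vertex is not an anchor, so there is an offer of type (a) or (b). Let $\theta$ be the largest score of any offer.

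**Lemma 5.** *If (I2) holds, then $\theta\ge\beta_j$.*

*Proof.* There are at most $n-1$ anchors, so some $g\in\{1,\dots,n\}$ is not the level of any vertex. Let $X$ be the set of anchors of level greater than $g$.

Let $Q$ be a piece whose anchor $x$ lies in $X$. By (I2), each neighbor $v$ of $Q$ has $d(v)\ge d(x)-1\ge g$. No vertex has level $g$, so $v\in X$. Since $Q$ is connected and disjoint from $X$, it is a component of $G-X$. Every unclaimed component is also a component of $G-X$.

Let $C_1,\dots,C_q$ be these pieces together with the unclaimed components. Each is an offer of type (a), so $u_j(C_\ell)\le\theta$.

Let $B_1,\dots,B_b$ be the bundles disjoint from $X$. Each is plain or has an anchor of level less than $g\le n$. So each is an offer of type (b) or (c), and $u_j(B_\ell)\le3\theta$.

The sets $X,B_1,\dots,B_b,C_1,\dots,C_q$ partition $V$. Also $|X|+b$ equals the number of bundles, which is at most $n-1$. We have found an $n$-barrier of height at most $\theta$ for $u_j$. ∎

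### 3.3 One step

Agent $j$ selects an offer of score $\theta$. What happens next depends on its type.

**Type (a): claim.** Agent $j$ takes $S$ as a new bundle. If $S$ was a piece of a bundle $P$, the holder of $P$ keeps $P\setminus S$. All bundles are then declared plain, so all levels return to $0$.

**Type (b): anchor.** Agent $j$ replaces the holder of $P$, who becomes free. Take a spanning tree $T$ of $G[P]$. Deleting an edge of $T$ splits $P$ into two sides. Since $u_j(P)=2\theta$, subadditivity shows that at least one side is worth at least $\theta$ to $j$. Orient each edge toward such a side.

Every oriented tree has a vertex with no outgoing edge; let $x$ be one. Make $x$ the anchor of $P$, with level $1$, and let the pieces be the components of $T-x$.

**Type (c): raise or move.** Agent $j$ replaces the holder of $P$, who becomes free. Let $x$ be the anchor of $P$. Call a piece *movable* if it has a neighbor whose level is lower than that of the piece's anchor.

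If $P$ has no movable piece, *raise* $d(x)$ by one. This is allowed because $d(x)<n$.

Otherwise choose a movable piece $Q$ of $P$ and a neighbor $v$ of $Q$ with $d(v)<d(x)$. The vertex $v$ lies in the same component of $G$ as $Q$, so it belongs to a bundle $P'$. We *move* $Q$ to $P'$ as follows.

* **(c1)** If $P'$ is plain, add $Q$ to $P'$, which stays plain.
* **(c2)** If $v$ lies in a piece $Q'$ of $P'$, replace $Q$ and $Q'$ by the single piece $Q\cup Q'$ of $P'$.
* **(c3)** If $v$ is the anchor of $P'$, make $Q$ a piece of $P'$.

The case $P'=P$ can occur only in (c2). If $P'\ne P$, agent $j$ is left with $P\setminus Q$.

In every case, bundles and pieces remain connected, and every piece has its anchor as a neighbor. So each step produces a state.

**Lemma 6.** *Each step preserves (I1) and (I2).*

*Proof.* By Lemma 5, $\theta\ge\beta_j$.

*Claim steps.* Agent $j$ receives value $\theta$. If $S$ was a piece of a bundle $P$ held by $i$, then $u_i(P\setminus S)\ge\beta_i$ by (I1). Afterwards there are no pieces, so nothing else needs checking.

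*Anchor steps.* We have $u_j(P)=2\theta\ge\beta_j$. For each new piece $Q$, the tree edge between $Q$ and $x$ points toward $x$, so $u_j(P\setminus Q)\ge\theta$. This gives (I1).

The new pieces satisfy (I2) because their anchor has level $1$. For the old pieces, the anchor's level is unchanged and no neighbor's level has decreased.

*Raises and moves preserve (I1).* Before the step, $u_j(P)=3\theta$. Every piece is an offer of type (a), so it is worth at most $\theta$ to $j$. After the step, the bundle of $j$, with or without one of its pieces deleted, equals $P$ with at most two old pieces deleted. By subadditivity, this set is worth at least $3\theta-2\theta=\theta\ge\beta_j$.

The only other bundle that can change is a receiving bundle $P'\ne P$, which grows to $P'\cup Q$. If it is anchored, deleting one of its pieces after the move leaves one of the following sets:

* $P'$, if the deleted piece is $Q$ in case (c3);
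* $P'\setminus Q'$, if the deleted piece is $Q\cup Q'$ in case (c2);
* a superset of $P'\setminus R$, if the deleted piece is an unchanged piece $R$.

So (I1) for its holder follows from the old (I1) and monotonicity.

*Raises preserve (I2).* Before a raise of $x$, no piece with anchor $x$ was movable. All neighbors of these pieces therefore had level at least the old $d(x)$, which is the new $d(x)-1$. For all other pieces, the anchor's level is unchanged and no neighbor's level has decreased.

*Moves preserve (I2).* No level changes, so only the piece containing $Q$ needs checking. In (c1) there is no such piece. In (c2), the old piece $Q'$ had a neighbor in $Q$, of level $0$. By (I2), the anchor of $Q'$ has level $1$, so (I2) is automatic for $Q\cup Q'$. In (c3), the new anchor of $Q$ has lower level than the old one, so the requirement on $Q$ becomes weaker. ∎

**Lemma 7.** *The algorithm stops after $O(n^3m)$ steps.*

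*Proof.* A claim increases the number of bundles by one, and other steps leave this number unchanged. So the algorithm stops at the $n$th claim.

Consider a run of consecutive steps containing no claim. During it, anchors remain anchors and no level decreases. Each anchor step or raise increases $\sum_v d(v)$ by one. This sum is at most $n(n-1)$, so the run contains at most $n(n-1)$ such steps.

We show that each move decreases the number of movable pieces. Levels do not change in a move, so uninvolved pieces keep their status.

* In (c1), the movable piece $Q$ disappears.
* In (c2), the piece $Q'$ was also movable, since it had a neighbor of level $0$ in $Q$. Two movable pieces are replaced by one piece.
* In (c3), (I2) gives $d(v)=d(x)-1$ and shows that every neighbor of $Q$ has level at least $d(v)$. So $Q$ is no longer movable.

There are fewer than $m$ pieces, so fewer than $m$ moves occur consecutively. The run therefore has $O(n^2m)$ steps, and the whole algorithm has $O(n^3m)$. ∎

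Each step evaluates $O(m)$ offers and, in an anchor step, the two sides of fewer than $m$ tree edges. The remaining work takes $O(m+|E|)$ time. Together with Lemmas 6 and 7, this proves Theorem 4. ∎

## 4. Maximin shares

From now on valuations are additive and $n\ge2$.

**Lemma 8.** *For every graph $G$ and additive $u$, we have $\beta(u)\ge\frac{n}{3(n-1)}\operatorname{mms}_G(u)$.*

*Proof.* Fix an $n$-barrier of height $\beta=\beta(u)$, and a packing whose $n$ sets are each worth at least $\mu=\operatorname{mms}_G(u)$. At least $n-|X|\ge b+1$ of these sets avoid $X$.

Suppose one of the sets avoiding $X$ meets some $C_\ell$. Being connected, it lies inside $C_\ell$. Then $\mu\le\beta\le\frac{3(n-1)}{n}\beta$.

Otherwise, at least $b+1$ of the sets lie in $B_1\cup\dots\cup B_b$. Additivity gives $(b+1)\mu\le3b\beta$. Since $b\le n-1$, we again get $\mu\le\frac{3(n-1)}{n}\beta$. ∎

**Proof of Theorem 1.** Take the packing from Theorem 4, extend it to a connected allocation, and apply Lemma 8.

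For additive valuations, all the values needed in one step can be computed with $O(m)$ arithmetic operations, using subtree sums in an anchor step. Every score is a sum of input values divided by $1$, $2$ or $3$. The algorithm is therefore strongly polynomial, with the stated bound. ∎

The next lemma relates barriers to $s(G,n)$.

**Lemma 9.** *If $m\ge n$, every $n$-barrier satisfies $|X|+b+q\le s+n-1$.*

*Proof.* Let $Y$ consist of $X$, one vertex from each $B_\ell$, and $r=n-1-|X|-b$ arbitrary further vertices. Then $|Y|=n-1$. At most $r$ of the sets $C_\ell$ meet $Y$, and the others are components of $G-Y$. Hence $s\ge q-r$. ∎

**Proof of Theorem 2.** Fix an additive $u$ and an $n$-barrier of height $\beta=\beta(u)$. Put $t=n-|X|$, so that $0\le b\le t-1$. Lemma 9 gives $b+q\le s+t-1$.

At least $t$ parts of an unconstrained maximin partition avoid $X$. Therefore
$$
t\cdot\operatorname{mms}(u)\le u(V\setminus X)\le(3b+q)\beta\le\bigl(s+3(t-1)\bigr)\beta\le t\max\{s,3\}\,\beta .
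$$
By Theorem 4, every agent $i$ receives at least $\operatorname{mms}(u_i)/\max\{s,3\}$. Applying this to identical valuations gives $\operatorname{PoC}(G,n)\le\max\{s,3\}$.

For the lower bound we extend the two-agent example of [2]. Choose $Y$ with $|Y|=n-1$ and $c(G-Y)=s$. Let $u$ assign value $s$ to each vertex of $Y$, value $1$ to one vertex in each component of $G-Y$, and value $0$ elsewhere. Then $\operatorname{mms}(u)=s$.

Every packing has a set that avoids $Y$. This set lies within one component of $G-Y$, so it is worth at most $1$. Thus no fraction above $1/s$ can be guaranteed, and $\operatorname{PoC}(G,n)\ge s$. ∎

**Remark (graphical cakes).** In graphical cake cutting, the edges of a graph are divisible, agents receive connected finite unions of intervals, and no point may be shared. Bei, Hummel and Suksompong [1] showed that full maximin shares can be unattainable for additive valuations.

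One third is always attainable. Fix a maximin partition for each agent, and mark all vertices and all endpoints of intervals in these partitions. Form the incidence graph whose nodes are the marked points and the open intervals between consecutive marks. Each agent's partition is a packing of this graph, and each packing of it gives disjoint connected pieces of cake. Now apply Theorem 4 and Lemma 8.

## 5. Egalitarian welfare: proof of Theorem 3

**Lower bound.** We extend the examples of [3]. Choose $Y$ with $|Y|=n-1$ and $c(G-Y)=s$. Agents $1,\dots,n-1$ each place value $1$ on a different vertex of $Y$. Agent $n$ places value $1/s$ on one vertex in each component of $G-Y$.

The unconstrained optimum is $1$. A connected allocation with positive egalitarian welfare gives all of $Y$ to the first $n-1$ agents, so agent $n$ receives at most $1/s$.

**Setup for the upper bounds.** Let $(M_1,\dots,M_n)$ be an optimal unconstrained allocation, with welfare $W=\min_i u_i(M_i)$. We may assume $W>0$. As in [3], replace each $u_i$ by
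$$
w_i(S)=u_i(S\cap M_i).
$$
Then $w_i\le u_i$ and $w_i(V)\ge W$. All values below refer to the $w_i$. In each case it suffices to find a packing that gives every agent at least the stated threshold $\tau$.

**Arbitrary graphs.** Put $\tau=W/(s+3(n-1))$. To each agent who values some single vertex at least $\tau$, give one such vertex. These vertices are distinct because the sets $M_i$ are disjoint. Let $Z$ be the set of these vertices.

If any agents remain, apply Theorem 4 to $G-Z$ and the remaining $n-|Z|$ agents. Suppose one of them, $j$, receives less than $\tau$. Then $G-Z$ has an $(n-|Z|)$-barrier of height less than $\tau$ for $w_j$. Adding $Z$ to its set $X$ gives an $n$-barrier of $G$ with the same height.

Every single vertex is worth less than $\tau$ to $j$. Applying Lemma 9 to this $n$-barrier gives
$$
W\le w_j(V)<(|X|+3b+q)\,\tau\le(s+n-1+2b)\,\tau\le\bigl(s+3(n-1)\bigr)\tau=W,
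$$
a contradiction.

**Trees.** Put $\tau=W/s$ and root the tree. We use a bottom-up cutting procedure, as in [3, 5].

While some unserved agent values the remaining tree at least $\tau$, choose a deepest vertex $x$ whose remaining subtree $S_x$ is worth at least $\tau$ to some unserved agent. Give $S_x$ to such an agent, preferring the agent $i$ with $x\in M_i$ if she qualifies. Then delete $S_x$.

Suppose agent $j$ is never served. Let $X$ be the set of chosen vertices, so $|X|\le n-1$. Each component of $G-X$ is either a component of some $S_x\setminus\{x\}$ or the final remainder, so it is worth less than $\tau$ to $j$. If $x\in X\cap M_j$, the preference rule gives $w_j(S_x)<\tau$.

Hence $M_j$ is covered by the following disjoint sets, each worth less than $\tau$ to $j$:

1. the sets $S_x$ with $x\in X\cap M_j$;
2. the components of $G-X$ that meet $M_j$ and lie in none of those sets.

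Let $p$ be the number of these sets, and mark one vertex in each. In a set $S_x$ of the first kind, mark a vertex of $M_i$, where $i$ is the agent who received $S_x$. Such a vertex exists because $w_i(S_x)>0$, and it differs from $x$ because $x\in M_j$. In a set of the second kind, mark a vertex of $M_j$. The $p$ marks lie in distinct components of $G-X$.

Among the vertices outside $M_j$, exactly $|X\setminus M_j|$ belong to $X$ and exactly $|X\cap M_j|$ are marked, making $|X|$ in total. Every $M_i$ is nonempty, so $|V\setminus M_j|\ge n-1$. We can therefore enlarge $X$ to a set $Y$ of size $n-1$ that contains no mark. Then $p\le c(G-Y)\le s$, and
$$
W\le w_j(V)<p\tau\le W,
$$
a contradiction. ∎

## 6. What remains open

By Theorem 1 and [12], the best constant $\alpha$ valid for all graphs lies in $[1/3,\,3/4]$. We do not determine it.

Theorem 2 determines $\operatorname{PoC}(G,n)$ unless $s\le2$, in which case it gives an upper bound of $3$. The formula $\operatorname{PoC}(G,n)=s$ can fail in that range: for two agents, graphs of vertex connectivity $2$ have $s=1$ and price $4/3$ [2]. The linkedness conjecture of [2] belongs to this remaining range.

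The exact egalitarian price of a general graph, within the interval given by Theorem 3, is also open.
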